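\documentclass[onecolumn,amsmath,amssymb,aps,pre]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Which activation functions give treelike neural networks a finite storage capacity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Replica calculations suggest that a wide treelike two-layer network has finite storage capacity exactly when its activation function has a square-integrable weak derivative. We prove that the true criterion is far weaker. For every square-integrable activation, the infinite-width capacity is finite if and only if an explicit series in the Hermite coefficients converges. This series measures logarithmic smoothness. It converges for the sign function and diverges for some bounded continuous functions. We also determine the capacity whenever it is large: to leading order, uniformly over activations, it is the value of an entropy minimization problem for independent Gaussian variables. In particular, the Hermite polynomial of degree $k$ stores $(1/2+o(1))\log_2 k$ patterns per weight, and a step with a high threshold $\vartheta$ stores $(1+o(1))\log_2\vartheta$.
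\end{abstract}

\maketitle

How much a neural network can memorize depends on the nonlinearity of its units. A standard model in which to quantify this dependence is the treelike committee machine (TCM) \cite{barkai,engel}. Replica calculations predict that its capacity diverges with the width $K$ for sign units, as $\sqrt{\log K}$ \cite{mz}, but stays finite for rectified linear units (ReLU) \cite{baldassi}. Zavatone-Veth and Pehlevan \cite{zvp} asked which activation functions give a finite limit. Under replica-symmetric (RS) and one-step replica-symmetry-breaking (1-RSB) ans\"atze, they found the Gaussian Sobolev class $\mathcal H^1(\gamma)$. Numerical values for particular activations have since been refined by lifted random duality \cite{stojnicwide} and by a full-RSB calculation \cite{amz}. Rigorous upper bounds are known at fixed width \cite{md,stojnic}, and Parisi formulas have recently been proved for perceptrons with one weight vector \cite{openai,cm}. To our knowledge, no rigorous work identifies the activations of finite capacity or gives matching bounds for a general activation.

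In this Letter, we answer the question of \cite{zvp} without the replica method. We give a necessary and sufficient condition for finite capacity, valid for all square-integrable activations, and a formula for the capacity that is asymptotically exact whenever the capacity is large. The condition is strictly weaker than weak differentiability, so the divergence of the RS and 1-RSB estimates outside $\mathcal H^1(\gamma)$ need not be a property of the network.

\emph{The treelike committee machine}---The $N$ inputs are split into $K$ blocks $\mathbf x_j\in\R^n$, with $n=N/K$. Hidden unit $j$ has a weight vector $\mathbf w_j$ on the sphere of radius $\sqrt n$. The network outputs the sign of
\begin{align}
s(\mathbf h)=\frac1{\sqrt K}\sum_{j=1}^K g(h_j),\qquad h_j=\frac{\mathbf w_j\cdot\mathbf x_j}{\sqrt n}.
\end{align}
Let $\gamma$ be the standard Gaussian measure and $\He_k$ its orthonormal Hermite polynomials. The activation $g$ is any nonconstant function in $\mathcal L^2(\gamma)$, shifted and scaled so that
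\begin{align}
g=\sum_{k\ge1}g_k\He_k,\qquad \sum_{k\ge1}g_k^2=1 .
\end{align}
This is the model of \cite{zvp} with unit readout weights, their choice of threshold, and margins measured in units of the standard deviation of $s$.

\emph{Statistical mechanics of pattern storage}---We draw $P=\lfloor\alpha N\rfloor$ independent standard Gaussian inputs $\mathbf x^\mu$ and independent uniform labels $y^\mu=\pm1$. Fix a margin $\kappa\ge0$. The Gardner volume $Z$ is the probability that uniformly random weights satisfy $y^\mu s(\mathbf h^\mu)\ge\kappa$ for every $\mu$ \cite{gardner}. As in \cite{zvp}, the object of interest is the free entropy $N^{-1}\log Z$ in the limit $N\to\infty$ followed by $K\to\infty$. The capacity is the load at which it drops to $-\infty$. To avoid assuming that limits exist, we define
\begin{align}
\alpha_-&=\sup\{\alpha:\ \text{for some $C$ and all large $K$, }\ \textstyle\lim_N\mathbb P(Z\ge e^{-CN})=1\},\\
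\alpha_+&=\sup\{\alpha:\ \text{for some $C$ and infinitely many $K$, }\ \textstyle\limsup_N\mathbb P(Z\ge e^{-CN})>0\}.
\end{align}
Empty suprema are zero. Replacing the event $\{Z\ge e^{-CN}\}$ in $\alpha_+$ by the existence of a single solution defines $\alpha_+^{\rm ex}\ge\alpha_+$. We call $g$ \emph{regular} if its total variation on $[-M,M]$ grows at most polynomially in $M$. Steps, ReLU, sigmoids and polynomials are regular.

\emph{An entropy budget for each Hermite degree}---For one pattern and fixed weights, the variables $z_k=yK^{-1/2}\sum_j\He_k(h_j)$ become independent standard Gaussians as $K\to\infty$, and the signed output $ys$ becomes
\begin{align}
X=\sum_{k\ge1}g_kz_k .
\end{align}
Learning replaces their distribution across patterns by some other law $Q$. Let $D_k(Q)$ be the relative entropy of $(z_1,\dots,z_k)$ under $Q$ with respect to $\gamma^{\otimes k}$. The first $k$ variables hardly change when the weights are perturbed by much less than $k^{-1/2}$, and there are roughly $k^{N/2}$ weight configurations at that resolution. This suggests calling $Q$ \emph{admissible at load $\alpha$} if
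\begin{align}\label{eq:adm}
\sup_kD_k(Q)<\infty,\qquad Q(X\ge\kappa)=1,\qquad \alpha D_k(Q)\le\tfrac12\log k\quad\text{for all }k\ge1 .
\end{align}
Let $A=A(g,\kappa)\in[0,\infty]$ be the supremum of the loads at which an admissible law exists. Our main result is that this counting argument gives the right answer.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1)$ and $\kappa\ge0$ there is a constant $C$ such that, for every activation $g$,
\begin{align}
(1-\varepsilon)A-C\ \le\ \alpha_-\ \le\ \alpha_+\ \le\ (1+\varepsilon)A+C .
\end{align}
If $g$ is regular, the upper bound also holds for $\alpha_+^{\rm ex}$, with the same constant.
\end{theorem}

The nested constraints in (\ref{eq:adm}) have the form familiar from Derrida's generalized random energy model \cite{derrida}. Our proof builds on the approach of Montanari and Zhou \cite{montanari}, who bounded the attainable distributions of finitely many projections of Gaussian data by entropy estimates and by the second moment method. For the upper bound, we add noise to a solution and measure the information that remains (Appendix \ref{app:upper}). For the lower bound, we use a truncated second moment with exact constraints (Appendix \ref{app:lower}). As for symmetric perceptrons \cite{apz}, it relies on the absence of a term linear in the overlap. The main difficulty is that two solutions can have a different overlap in each hidden unit, and all these overlaps must be controlled uniformly as $K\to\infty$.

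\emph{Storage capacity}---The size of $A$ can be read off from the Hermite coefficients. Define
\begin{align}
\Vert g\Vert_*=\sum_{l\ge0}2^{l/2}\,b_l,\qquad b_l^2=\sum_{2^{2^l}\le k<2^{2^{l+1}}}g_k^2 ,
\end{align}
a discrete analogue of Dudley's entropy integral \cite{dudley}. Let $\alpha_{\rm G}(\kappa)=[\int d\gamma(z)\,(\kappa-z)_+^2]^{-1}$ be Gardner's perceptron capacity.

\begin{theorem}\label{thm:criterion}
We have $A\le(2\log2)\Vert g\Vert_*^2\,\alpha_{\rm G}(\kappa)$. If $\Vert g\Vert_*>2$, then $A\ge c\Vert g\Vert_*^2\,\alpha_{\rm G}(\kappa)$ for an absolute constant $c>0$. Consequently $\alpha_-$ and $\alpha_+$ are both finite if $\Vert g\Vert_*<\infty$, and both infinite otherwise.
\end{theorem}

The RS estimate of \cite{zvp} is $\alpha_{\rm RS}=\Vert g'\Vert_\gamma^2\,\alpha_{\rm G}(\kappa)$. Theorems \ref{thm:main} and \ref{thm:criterion} show that large capacities have this form up to constant factors, once $\Vert g'\Vert_\gamma$ is replaced by $\Vert g\Vert_*$. The former norm weights degree $k$ by $\sqrt k$, and the latter by about $\sqrt{\log k}$.

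Any power-law decay of $\sum_{j\ge k}g_j^2$ therefore gives finite capacity. This includes the sign function, for which $g_k^2=\mathcal O(k^{-3/2})$. Since the sign function is regular, its finite-width capacity is bounded in $K$, contrary to the prediction of \cite{mz}. The actual boundary runs through the bounded continuous functions. For example, the activation proportional to the centered version of
\begin{align}\label{eq:lacunary}
\sum_{l\ge2}2^{-l/2}\,l^{-\beta}\cos(\omega_lx),\qquad \omega_l^2=2\cdot2^{2^l},
\end{align}
has finite capacity if and only if $\beta>1$ (Appendix \ref{app:examples}).

When the Hermite weights concentrate at one logarithmic scale, the formula is explicit. Write $H(\kappa)=\gamma([\kappa,\infty))$.

\begin{corollary}\label{cor:scale}
Consider activations indexed by $\lambda\to\infty$. Suppose that $\sum_{j\ge k}g_j^2\le C(\lambda/k)^a$ for all $k$, with $C,a>0$ fixed. Then
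\begin{align}
\alpha_+\le(1+o(1))\,\frac{\log\lambda}{2\log(1/H(\kappa))}.
\end{align}
If also $\sum_{k<\lambda^{1-\varepsilon}}g_k^2\to0$ for every $\varepsilon>0$, then $\alpha_-$ and $\alpha_+$ are both asymptotic to the right side.
\end{corollary}

At zero margin this gives
\begin{align}\label{eq:examples}
\alpha_\pm\sim\tfrac12\log_2k\ \text{ for }\He_k(x),\qquad
\alpha_\pm\sim\log_2\omega\ \text{ for }\cos(\omega x),\qquad
\alpha_\pm\sim\log_2\vartheta\ \text{ for }\Theta(x-\vartheta).
\end{align}
The first statement proves, and supplies the constant in, the logarithmic growth seen numerically at 1-RSB in \cite{zvp}. Since $\sum_{j\ge k}g_j^2\le\Vert g'\Vert_\gamma^2/k$, the corollary also gives $\alpha_+\le(1/2+o(1))\log_2\alpha_{\rm RS}$ as $\alpha_{\rm RS}\to\infty$, and Hermite polynomials attain this bound.

Spectra with several scales have other constants. For $g=(\He_1+\He_k)/\sqrt2$, admissibility forces $z_1$ to remain Gaussian. The smallest relative entropy compatible with $X\ge0$ is then $-\E\log H(-z_1)=1$, so $\alpha_\pm\sim\frac12\log k$, with the natural logarithm.

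\emph{Discussion}---We have characterized the activation functions for which a wide TCM has finite capacity, and found the capacity to leading order when it is large. These results revise the hypothesis of \cite{zvp} that sharp dendritic spikes let the capacity grow without bound with the number of branches. In this model, a spike with a fixed threshold does not do so. Raising the threshold does increase the capacity without bound, though only logarithmically.

Because of the additive constant, Theorem \ref{thm:main} does not give the numerical capacity of a fixed activation such as ReLU; for those values the replica predictions of \cite{amz} remain the reference. For irregular activations, our upper bound does not exclude solution sets whose entropy per weight tends to $-\infty$ with $K$. We have assumed Gaussian inputs and equal readout weights, and the lower bound does not come with an efficient algorithm. Sparse inputs and learning dynamics are natural subjects for further work.

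\appendix

\section{Gaussian measures and relative entropy}\label{app:gauss}

In this appendix, we collect standard facts and two elementary estimates. We write $\KL(Q\Vert\Gamma)$ for relative entropy. We omit $\Gamma$ when it is standard Gaussian, together with a uniform label if one is present. We set $D_0=0$ and $\Delta_k=D_k-D_{k-1}$.

Relative entropy is jointly convex and weakly lower semicontinuous. It decreases under Markov kernels, obeys the chain rule, and is superadditive over coordinates when $\Gamma$ is a product \cite{de}. The Gibbs inequality $\KL(Q\Vert\Gamma)\ge\E_Q\phi-\log\E_\Gamma e^\phi$ implies, for any event $E$,
\begin{align}\label{eq:event}
Q(E)\le\frac{\KL(Q\Vert\Gamma)+\log2}{\log(1/\Gamma(E))}.
\end{align}
Talagrand's inequality \cite{talagrand}, applied to successive conditional laws, couples $\mathbf z\sim Q$ to a standard Gaussian sequence $\tilde{\mathbf z}$ with
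\begin{align}\label{eq:transport}
\E(z_k-\tilde z_k)^2\le2\Delta_k,\qquad\text{whence}\qquad\sum_{j\le k}(\E_Qz_j)^2\le2D_k .
\end{align}
Let $\gamma_\rho$ be the law of a standard Gaussian pair with correlation $\rho$. The entropic form of hypercontractivity \cite{nelson,cc} states that a law $\pi$ with marginals $\pi_1,\pi_2$ satisfies
\begin{align}\label{eq:hyper}
\KL(\pi_1)+\KL(\pi_2)\le(1+|\rho|)\KL(\pi\Vert\gamma_\rho).
\end{align}
Hypercontractivity also gives $\Vert Y\Vert_4\le3^{d/2}\Vert Y\Vert_2$ for Gaussian polynomials of degree $d$.

It is convenient to merge all degrees $k\ge L$. Put $c_k=g_k$ and $G_k=\He_k$ for $k<L$. Put $c_L=(\sum_{k\ge L}g_k^2)^{1/2}$ and $G_L=c_L^{-1}\sum_{k\ge L}g_k\He_k$, with $G_L=\He_L$ if $c_L=0$. The $G_k$ are orthonormal, they involve disjoint sets of degrees, and $g=\sum_{k\le L}c_kG_k$. For a law on $\R^L$ we put $X=\sum_{k\le L}c_kz_k$. If such a law satisfies (\ref{eq:adm}) for $k\le L$, it yields an admissible law on sequences: identify $z_L$ with the normalized tail sum, and leave the orthogonal directions Gaussian.

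Given coefficients $(c_k)$ and an integer $k_1\ge2$, define bands $I_l=[k_1^{2^l},k_1^{2^{l+1}})$ for $l\ge0$. Let $\beta_l^2=\sum_{I_l}c_k^2$ and $d=\sum_l2^{l/2}\beta_l$. When $\beta_l>0$, let $\zeta_l=\beta_l^{-1}\sum_{I_l}c_kz_k$. Note that $2^l\le\log k/\log k_1$ for $k\in I_l$.

\begin{lemma}\label{lem:bands}
(a) If $2\alpha D_k\le u\log k$ for all $k\ge k_1$, the coupling (\ref{eq:transport}) satisfies
\[
\Big\Vert\sum_{k\ge k_1}c_k(z_k-\tilde z_k)\Big\Vert_2\le d\,\sqrt{2u\log k_1/\alpha}.
\]
(b) On $\R^L$, suppose that $d\ge1$. Fix the coordinates below $k_1$, and let $x=\sum_{k<k_1}c_kz_k$. There is a law for the remaining coordinates under which $X\ge\kappa+1$, and whose relative entropy up to coordinate $k$ is at most $C[1+(\kappa+1-x)^2]\log k/\log k_1$. Here $C$ is absolute.
\end{lemma}

\begin{proof}
For (a), the Cauchy--Schwarz inequality bounds $\sum_{I_l}|c_k|\sqrt{2\Delta_k}$ by $\beta_l(u2^{l+1}\log k_1/\alpha)^{1/2}$. For (b), condition the Gaussian measure on $\zeta_l\ge t_l=2^{l/2}(\kappa+1-x)_+/d$ in every band with $\beta_l>0$. Then $X\ge x+\sum_l\beta_lt_l\ge\kappa+1$. Band $l$ costs $-\log H(t_l)\le C(1+t_l^2)$, and we sum a geometric series.
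\end{proof}

\section{Repairing an approximately admissible law}\label{app:repair}

In this appendix, we show that at large loads the conditions (\ref{eq:adm}) can be relaxed or strengthened at small relative cost.

\begin{lemma}\label{lem:repair}
Given $\varepsilon\in(0,1)$ and $\kappa\ge0$, there is $\delta>0$ such that for all $M,k_*$ the following holds for every $g$ and all $\alpha\ge\alpha_0(\varepsilon,\kappa,M,k_*)$. Suppose that $Q$ satisfies
\begin{align}\label{eq:approx}
\sup_kD_k<\infty,\qquad Q(X\ge\kappa-\delta)\ge1-\delta,\qquad2\alpha D_k\le\log k+M\quad\text{for all }k.
\end{align}
Then there are $L\ge k_0\ge k_*$ and a law on $\R^L$ under which $X\ge\kappa+\delta$ almost surely, $D_k=0$ for $k<k_0$, and $2\alpha D_k\le(1+\varepsilon)\log k$ for $k\le L$.
\end{lemma}

\begin{proof}
Set $\eta_1=1/400$. We choose $\eta<\eta_1$ small in terms of $\varepsilon$ and $\kappa$, and then $\delta$ small in terms of $\eta$. Put $k_0=\lceil e^{\eta\alpha}\rceil$ and $k_1=\lceil e^{\eta_1\alpha}\rceil$. For large $\alpha$ we have $k_0\ge k_*$, $\log k_1\le2\eta_1\alpha$, $D_{k_0-1}\le\eta$, and $2\alpha D_k\le(1+\eta)\log k$ for $k\ge k_0$.

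\emph{Truncation.} The law $Q$ is absolutely continuous, so the tails of the series for $X$ tend to zero in probability. For large $L>k_1$, keep the first $L-1$ coordinates and add an independent Gaussian $z_L$. The entropy bounds persist, and $X\ge\kappa-2\delta$ with probability at least $1-2\delta$. For $\delta\le0.01$, any such variable is at $\mathcal L^2$ distance at least $0.3$ from any standard Gaussian $\tilde X$, as one sees on the event $\tilde X\le-1$. On the other hand, (\ref{eq:transport}) and Lemma \ref{lem:bands}(a) with $u=2$ bound this distance by $\sqrt{\eta_1}(2+3d)$. Hence $d\ge1$.

\emph{Translation.} Translate the law in each band so that $\zeta_l$ increases by $3\delta2^{l/2}/d$. Then $E=\{X\ge\kappa+\delta\}$ has probability at least $1-2\delta$. By (\ref{eq:transport}), a translation by $\mathbf v$ increases $\sqrt{D_k}$ by at most $|\mathbf v_{\le k}|/\sqrt2\le3\delta[\log k/(\eta_1\alpha)]^{1/2}$. So the new law, still called $Q$, has $2\alpha D_k\le(1+2\eta)\log k$ for $k\ge k_0$. The coordinates below $k_1$ are unaffected.

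\emph{Resetting and conditioning.} Let $\mathbf u=(z_k)_{k<k_0}$, and let $q(\mathbf u)$ be its density under $Q$ relative to the Gaussian measure. Put
\[
p(\mathbf u)=Q(E\,|\,\mathbf u),\qquad a(\mathbf u)=\min(1,q)\,\mathbf 1\{p\ge1-\sqrt\delta\}.
\]
The inequalities of Pinsker and Markov give $\E_\gamma(1-a)\le\sqrt{\eta/2}+2\sqrt\delta\le\sqrt\eta$.

Draw $\mathbf u$ from the Gaussian measure. With probability $a(\mathbf u)$, draw the other coordinates from $Q(\cdot\,|\,\mathbf u,E)$. Otherwise, draw Gaussian coordinates up to $k_1-1$ and continue with Lemma \ref{lem:bands}(b). In both cases $X\ge\kappa+\delta$. By convexity, $D_k$ for the resulting law is at most the sum of the weighted contributions of the two branches.

Let $h_2$ be the binary entropy. A mixture satisfies $\KL(pQ_1+(1-p)Q_2)\ge p\KL(Q_1)-h_2(p)$. Since $a\le q$, the first branch contributes at most
\[
\frac{D_k(Q)+h_2(\sqrt\delta)}{1-\sqrt\delta}\le(1+3\eta)\frac{\log k}{2\alpha},
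\]
where we used $\log k/\alpha\ge\eta$ for $k\ge k_0$. By Cauchy--Schwarz, the second branch contributes at most $C_\kappa\eta^{1/4}\log k/(\eta_1\alpha)$. For small $\eta$ the total is at most $(1+\varepsilon)\log k/(2\alpha)$.
\end{proof}

\section{Upper bound on the capacity}\label{app:upper}

In this appendix, we extract an approximately admissible law from solutions of the storage problem.

\begin{proposition}\label{prop:upper}
Let $\alpha$ belong to the set defining $\alpha_+$, or, if $g$ is regular, to the set defining $\alpha_+^{\rm ex}$. Then for every $\delta>0$ there is a law satisfying (\ref{eq:approx}), with $M$ depending only on $\delta$ and $\kappa$.
\end{proposition}

\subsection{Fixed width}

Fix one of the infinitely many relevant $K$. Take a sequence of $N$ along which $\mathbb P(Z\ge e^{-CN})$ is bounded below. Condition the data on this event, draw $\mathbf w$ uniformly from the solutions, and draw $\mu$ uniformly.

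Relative to independent data and uniform weights, the pair (data, $\mathbf w$) has relative entropy at most $CN+\mathcal O(1)$. Under that reference law the pairs $(y^\mu,\mathbf h^\mu)$ are independent, with uniform labels and standard Gaussian fields. By superadditivity and convexity, the law of $(y^\mu,\mathbf h^\mu)$ has relative entropy at most $C/\alpha+o(1)$. Its densities are thus uniformly integrable, so a subsequence converges on every Borel set. The limit $Q_K$ satisfies
\begin{align}\label{eq:QK}
\KL(Q_K)\le C/\alpha,\qquad Q_K(ys\ge\kappa)=1 .
\end{align}

Now let $\mathbf w^t=\sqrt t\,\mathbf w+\sqrt{1-t}\,\boldsymbol\xi$, with $\boldsymbol\xi$ an independent standard Gaussian vector. Since $|\mathbf w|^2=N$,
\[
\KL\big(\mathcal N(\sqrt t\,\mathbf w,(1-t)\mathbf I)\big)=-\tfrac N2\log(1-t).
\]
By convexity, (data, $\mathbf w^t$) has at most this relative entropy, plus $\mathcal O(1)$, with respect to independent data and Gaussian weights. Apply the preceding argument to the fields $\mathbf w_j^t\cdot\mathbf x_j^\mu/|\mathbf w_j^t|$. Both $|\mathbf w_j^t|^2/n$ and $|\mathbf x_j^\mu|^2/n$ tend to one in probability. The fields therefore converge in law to $\mathbf h^t=\sqrt t\,\mathbf h+\sqrt{1-t}\,\boldsymbol\xi'$, where $(y,\mathbf h)\sim Q_K$ and $\boldsymbol\xi'$ is independent Gaussian noise. Lower semicontinuity gives
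\begin{align}\label{eq:noise}
2\alpha\KL\big(\text{law of }(y,\mathbf h^t)\big)\le-\log(1-t)\qquad(0<t<1).
\end{align}

\subsection{Infinite width}

We use only (\ref{eq:noise}), a bound on $\KL(Q_K)$ uniform in $K$, and $Q_K(ys\ge\kappa-\delta/4)\ge1-\delta/4$. By (\ref{eq:event}), events of small reference probability have small $Q_K$-probability, uniformly in $K$.

Let $z_k=yK^{-1/2}\sum_j\He_k(h_j)$. Along a subsequence, the law of $(z_k)$ under $Q_K$ converges to some $Q$. By the central limit theorem and lower semicontinuity, $Q$ has finite relative entropy. The reference variance of $ys-\sum_{k\le L}g_kz_k$ is $\sum_{k>L}g_k^2$, uniformly in $K$. Hence $ys$ converges in law to $X$, and $Q(X\ge\kappa-\delta/4)\ge1-\delta/4$.

Define $z_k^t$ in the same way from $\mathbf h^t$. Given $(y,\mathbf h)$, it is a sum of independent terms with total mean $t^{k/2}z_k$. By the law of large numbers, the conditional covariances of the $z_k^t$ tend to $\delta_{kk'}(1-t^k)$ and the conditional Lyapunov condition holds. This is so in reference probability, and hence in $Q_K$-probability. Thus $(z_k^t)$ converges in law to $(t^{k/2}z_k+\sqrt{1-t^k}\,\xi_k)$, with $\mathbf z\sim Q$ and independent Gaussian noise. The bound (\ref{eq:noise}) passes to every finite-dimensional marginal of this limit.

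Let $Q'$ be the law of $\sqrt{1-\theta}\,\mathbf z+\sqrt\theta\,\boldsymbol\xi$. If $t=1-\theta/k$, then $t^j\ge1-\theta$ for $j\le k$. So the first $k$ coordinates of $Q'$ arise from the limit above by adding further noise, and $2\alpha D_k(Q')\le\log(k/\theta)$. For $\theta$ small in terms of $\delta$ and $\kappa$, we also have $Q'(X\ge\kappa-\delta)\ge1-\delta$. This proves the proposition for $\alpha_+$.

\subsection{Regular activations}

Suppose only that a solution exists with probability bounded below, and select one measurably. The laws of $(y^\mu,\mathbf h^\mu)$ are tight, by the usual bound on the operator norm of a Gaussian matrix. A weak limit $Q_K$ is supported on the closure of $\{ys\ge\kappa\}$. It satisfies (\ref{eq:noise}), whose proof did not use the volume.

Couple the noisy fields $\mathbf h^{(i)}=\mathbf h^{1-2^{-i}}$ as a Markov chain, each obtained from the next by adding noise. By (\ref{eq:noise}), $(y,\mathbf h^{(1)},\dots,\mathbf h^{(i)})$ has relative entropy at most $i/\alpha$ with respect to the Gaussian chain. Put $I=\lceil\log^2K\rceil$. By (\ref{eq:event}), $\max_j|h_j^{(1)}|\le\log K$ with probability tending to one. Gaussian tail bounds on the noise then place all coordinates of $\mathbf h$ and of $\mathbf h^{(i)}$, $i\le I$, in $[-3\log K,3\log K]$. We may therefore make $g$ constant beyond $\pm4\log K$, after which its total variation is $K^{o(1)}$.

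For a standard Gaussian pair with correlation $\rho\ge0$, a point $a$ lies between the two variables with probability at most $C\sqrt{1-\rho}\,e^{-a^2/4}$. Integrate against $|dg|(a)$ and use Minkowski's inequality. This shows that the centered variable $g(h_j^{(i+1)})-g(h_j^{(i)})$ has reference variance at most $C_g2^{-i/2}$. Bernstein's inequality and (\ref{eq:event}) now give
\[
\mathbb P\big(|s(\mathbf h^{(i+1)})-s(\mathbf h^{(i)})|>i^{-2}\big)\le C_{g,\alpha}\big(i^52^{-i/2}+i^3K^{-1/3}\big).
\]

Finally, $\max_j|h_j-h_j^{(I)}|<1/K$ with probability tending to one. In that case $ys(\mathbf h^{(I)})\ge\kappa-K^{-1/2}\sum_jV(h_j^{(I)})$, where $V(x)$ is the variation of $g$ on $[x-1/K,x+1/K]$. We have $V\le K^{o(1)}$, and its Gaussian mean is at most $K^{-1+o(1)}$. By Chernoff's bound, $\sum_jV(h_j^{(I)})>K^{1/4}$ has reference probability at most $\exp(-K^{1/5})$. By (\ref{eq:event}), its actual probability tends to zero.

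Summing over $i_0\le i<I$ for a large fixed $i_0$, we find that $ys(\mathbf h^{(i_0)})\ge\kappa-\delta/4$ with probability at least $1-\delta/4$ for all large $K$. The law of $(y,\mathbf h^{(i_0)})$ has relative entropy at most $i_0/\alpha$ and still satisfies (\ref{eq:noise}). The previous subsection applies to it, which completes the proof.

\section{Lower bound on the capacity}\label{app:lower}

In this appendix, we obtain exact solutions from the laws produced by Lemma \ref{lem:repair}.

\begin{proposition}\label{prop:lower}
For every $\varepsilon\in(0,1)$ there is $k_*\ge3$ with the following property. Suppose that $L\ge k_0\ge k_*$, and that a law on $\R^L$ has $X\ge\kappa+\delta$ almost surely for some $\delta>0$, $D_k=0$ for $k<k_0$, and $2\alpha D_k\le(1-\varepsilon)\log k$ for $k\le L$. Then $\alpha_-\ge\alpha$.
\end{proposition}

\subsection{A weight for each pattern}

Let $F'$ be the density of the given law with respect to the Gaussian measure. Let $\mathbf p(\mathbf z)=(1,z_1,z_2,z_1^2-1)$, so that $\E F'\mathbf p=(1,0,0,0)$. Fix a smooth, compactly supported $\tau\ge0$ with $\E F'\tau>0$. Let $\tilde F$ be a mollification of $\min(F',M)\mathbf 1\{|\mathbf z|\le M\}$ at a radius smaller than $\delta$. Put $F=\tilde F(1+\tau\,\mathbf a\cdot\mathbf p)$, where $\mathbf a\in\R^4$ solves the linear system $\E F\mathbf p=(1,0,0,0)$.

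Take $M$ large and then the radius small. The matrix of this system approaches the positive definite matrix $\E F'\tau\mathbf p\mathbf p^{\rm T}$, and $\mathbf a$ approaches zero. By dominated convergence, the marginal entropies approach those of $F'$. The marginal density $F_0$ of $(z_k)_{k<k_0}$ approaches $1$ in $\mathcal L^2$, since truncation leaves it at most $1$. We can thus fix a smooth probability density $F$, compactly supported in $\{X>\kappa\}$, with
\begin{align}\label{eq:F}
\chi:=\Vert F_0-1\Vert_2^2\le\frac{\varepsilon}{16\alpha},\qquad2\alpha D_k\le(1-\varepsilon/2)\log k\quad(k_0\le k\le L).
\end{align}
From now on $D_k$ and $\Delta_k$ refer to $F$.

For a pattern with label $y$, let $\mathbf z(\mathbf h)=yK^{-1/2}\sum_j\mathbf G(h_j)$ with $\mathbf G=(G_1,\dots,G_L)$, so that $X=ys$. Define $F_K$ like $F$, but solve the linear system under the law of $\mathbf z(\mathbf h)$ for Gaussian $\mathbf h$. By the central limit theorem, $F_K\to F$ uniformly, together with its derivatives. For large $K$, the function
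\[
f(\mathbf h)=F_K(\mathbf z(\mathbf h))
\]
is a symmetric probability density on $(\R^K,\gamma^{\otimes K})$. It is bounded by a constant $B$ independent of $K$, and it vanishes unless $ys\ge\kappa$. By symmetry, the moment conditions say that \emph{all Hermite coefficients of $f$ of total degree one or two vanish}. Let $Q_K$ be the law with density $f$. The estimates below hold for both labels, so we condition on the labels and suppress them.

For $\mathbf m\in(-1,1)^K$, let $\gamma_{\mathbf m}=\bigotimes_j\gamma_{m_j}$. Let $T_{\mathbf m}$ be the associated conditional expectation, which multiplies the Hermite coefficient with multi-index $\mathbf k$ by $\mathbf m^{\mathbf k}$. Define
\begin{align}
S(m)=-\tfrac12\log(1-m^2),\qquad\bar S(\mathbf m)=\frac1K\sum_jS(m_j),\qquad
J(\mathbf m)=2\KL(Q_K)-\inf_\pi\KL(\pi\Vert\gamma_{\mathbf m}),
\end{align}
where $\pi$ runs over couplings of $Q_K$ with itself. We will show that, for all large $K$,
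\begin{align}\label{eq:gap}
\alpha J(\mathbf m)<\bar S(\mathbf m)\qquad\text{for every }\mathbf m\ne0 .
\end{align}

\subsection{The second moment}

We first check that (\ref{eq:gap}) implies the proposition. Fix $K$. Two independent uniform weight configurations have overlaps $m_j=\mathbf w_j\cdot\mathbf w_j'/n$, with joint density at most $C_Kn^{K/2}e^{-(N-3K)\bar S(\mathbf m)}$. Given the overlaps, their fields on each pattern have law $\gamma_{\mathbf m}$. Choose $r\in(0,1)$ with $\alpha KBr\le1/4$, and let $\mathcal C$ be the compact set on which $|\mathbf m|\ge r$ and $\bar S\le\alpha\log B+1$.

As a function of the two marginals, $\inf_\pi\KL(\pi\Vert\gamma_{\mathbf m})$ is convex and lower semicontinuous. By the Gibbs variational principle, its Legendre transform is $(a,b)\mapsto\log\E_{\gamma_{\mathbf m}}e^{a(\mathbf h)+b(\mathbf h')}$, for bounded continuous $a,b$. Convex duality, (\ref{eq:gap}) and compactness therefore give $\eta>0$ and finitely many pairs $(a,b)$ such that, for each $\mathbf m\in\mathcal C$, one of the pairs satisfies
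\begin{align}\label{eq:dual}
2\KL(Q_K)-\E_{Q_K}(a+b)+\log\E_{\gamma_{\mathbf m}}e^{a(\mathbf h)+b(\mathbf h')}\le\bar S(\mathbf m)/\alpha-5\eta .
\end{align}
Call $\mathbf w$ typical if, within each label class, the averages over patterns of $\log f$ and of all these functions are within $\eta$ of their $Q_K$-means. Let
\[
\tilde Z=\int d\mathbf w\ \mathbf 1\{\mathbf w\text{ typical}\}\prod_\mu f(\mathbf h^\mu),
\]
with $d\mathbf w$ the uniform probability measure. The law of large numbers under $Q_K$ gives $\E\tilde Z\to1$. We split $\E\tilde Z^2$ according to the overlaps.

On $\mathcal C$, typicality bounds $\prod_\mu f(\mathbf h^\mu)f(\mathbf h'^\mu)$ by
\[
\exp\big\{P[2\KL(Q_K)-\E_{Q_K}(a+b)+4\eta]\big\}\prod_\mu e^{a(\mathbf h^\mu)+b(\mathbf h'^\mu)} .
\]
By (\ref{eq:dual}) this has expectation at most $e^{N\bar S-P\eta}$, so the contribution of $\mathcal C$ vanishes.

Where $\bar S>\alpha\log B+1$, the bound $\E f(\mathbf h)f(\mathbf h')\le B$ also gives a vanishing contribution.

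For $|\mathbf m|<r$, the vanishing coefficients give $\E f(\mathbf h)f(\mathbf h')\le1+B|\mathbf m|^3$. Here $PB|\mathbf m|^3\le n|\mathbf m|^2/4$. By dominated convergence in the variable $\sqrt n\,\mathbf m$, this region contributes at most $1+o(1)$.

Thus $\tilde Z\to1$ in $\mathcal L^2$, and $Z\ge B^{-P}\tilde Z\ge B^{-P}/2$ with probability tending to one. Since $B$ does not depend on $K$, we get $\alpha_-\ge\alpha$.

\subsection{Reduction to two estimates}

Fix $\theta\in(0,1/2]$ with $2^\theta(1-\varepsilon/3)\le1-\varepsilon/4$. Let $e_{k_0},\dots,e_L\ge0$ have partial sums $\sum_{j\le k}e_j\le D_k$. If $k_*$ is large in terms of $\varepsilon$, then
\begin{align}\label{eq:abel}
\alpha\sum_{k\ge k_0}e_k|m|^{\theta k}\le(1-\varepsilon/3)\,S(m)\qquad(|m|<1).
\end{align}
Indeed, $S(m)=\sum_{i\ge1}|m|^{2i}/(2i)$, so both sides integrate the decreasing function $t\mapsto|m|^t$ against a measure. The measure on the left gives $[0,t]$ no mass for $t<\theta k_0$. For $t\ge\theta k_0$ it gives mass at most $\frac12(1-\varepsilon/2)\log(t/\theta)$, by (\ref{eq:F}). The measure on the right gives mass at least $\frac12(1-\varepsilon/3)\log(t/2)$, which is larger once $k_0$ is large.

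Suppose that (\ref{eq:gap}) fails along a sequence $K\to\infty$, at points $\mathbf m=\mathbf m^{(K)}\neq 0$. Passing to a subsequence, we may assume that $\nu=K^{-1}\sum_jm_j^2$ converges. We show below that
\begin{align}\label{eq:claim}
J(\mathbf m)\le\chi\nu+\frac{2^\theta}K\sum_j\sum_{k\ge k_0}e_k|m_j|^{\theta k}+o(\nu)
\end{align}
for some sequence $(e_k)$ as above. Since $\nu\le2\bar S$, Eqs.~(\ref{eq:F}) and (\ref{eq:abel}) then give $\alpha J\le(1-\varepsilon/8+o(1))\bar S$, a contradiction.

\subsection{Mean square overlap bounded away from zero}

Assume $\lim\nu>0$. Sort the units by decreasing $|m_j|$ and split them into $R$ consecutive groups whose sizes differ by at most one. Let $z_{rk}=y\sqrt{R/K}\sum_{j\in\text{group }r}G_k(h_j)$, so that $z_k=R^{-1/2}\sum_rz_{rk}$. Define $z'_{rk}$ likewise from $\mathbf h'$.

Under $\gamma_{\mathbf m}$, the summands have uniformly integrable squares. Along a subsequence, Lindeberg's theorem shows that the pairs $(z_{rk},z_{rk}')$ converge to independent standard Gaussian pairs. Call their joint law $\Gamma$. Their correlations satisfy $|\rho_{rk}|\le x_r^k$, where $x_r$ is the limit of the largest $|m_j|$ in group $r$.

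Take nearly optimal couplings in the definition of $J$, and consider the laws they induce on these sums. Their marginals converge to $\tilde Q=F(\mathbf z)\gamma^{\otimes RL}$, so a subsequence converges to a coupling $\pi$ of $\tilde Q$ with itself. Since $\KL(Q_K)\to D_L$, lower semicontinuity gives
\[
\limsup J\le2D_L-\KL(\pi\Vert\Gamma).
\]
We bound the last term by the chain rule.

First reveal all pairs with $k<k_0$. By the Gibbs inequality they contribute at least $2D_{k_0-1}-\log\E_\Gamma F_0(\mathbf z)F_0(\mathbf z')$. The correlation of $z_k$ and $z_k'$ is the limit of $K^{-1}\sum_jm_j^k$. Its modulus is at most $\sqrt\nu$ for $k=1$ and at most $\nu$ for $k\ge2$. As $F_0$ has no term linear in $z_1$, its Hermite expansion gives $\E_\Gamma F_0F_0'\le1+\chi\nu$.

Next reveal the remaining pairs in order of increasing $k$, and of increasing $r$ for each $k$. Let $\Delta_{rk}$ be the conditional relative entropy of $z_{rk}$ under $\tilde Q$, given its predecessors in the same replica. Conditioning on the other replica as well can only increase this quantity. So by (\ref{eq:hyper}), the pair $(r,k)$ contributes at least $2\Delta_{rk}/(1+|\rho_{rk}|)$. We have $\sum_r\Delta_{rk}=\Delta_k$ and $2\rho/(1+\rho)\le\sqrt\rho$ for $\rho\geq 0$. Therefore
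\[
\limsup J\le\chi\lim\nu+\sum_{k\ge k_0}\sum_r\Delta_{rk}\,x_r^{k/2}.
\]
The law $\tilde Q$ is invariant under permutations of the groups at any single level $k$. Since conditioning increases relative entropy, $\Delta_{rk}$ is nondecreasing in $r$, whereas $x_r$ is nonincreasing. Chebyshev's sum inequality yields
\[
\sum_r\Delta_{rk}\,x_r^{k/2}\le\frac{\Delta_k}R\sum_rx_r^{k/2}\le\Delta_k\Big(\frac1K\sum_j|m_j|^{k/2}+\frac1R+o(1)\Big).
\]
Since $R$ is arbitrary and $\theta\le1/2$, this proves (\ref{eq:claim}) with $e_k=\Delta_k$.

\subsection{Vanishing mean square overlap}

Assume $\nu\to0$. The Gibbs inequality, applied to $\log[f(\mathbf h)f(\mathbf h')/T_{\mathbf m}f(\mathbf h)]$, gives $J\le\E f\log T_{\mathbf m}f$. With $W=T_{\mathbf m}f-1$ and $\psi(x)=x-\log(1+x)\ge0$, this reads
\begin{align}\label{eq:local}
J\le\E fW-\E f\psi(W).
\end{align}

Consider the Hermite terms of $f$ that involve at least two units. They have total degree at least three. Hence $|\mathbf m^{\mathbf k}|$ is at most a product $|m_im_jm_l|$ or $m_i^2|m_j|$ over distinct indices. The average of either product over permutations is $\mathcal O(\nu^{3/2})$. By symmetry of $f$, these terms contribute $\mathcal O(\nu^{3/2})$ to both $\E fW$ and $\Vert W\Vert_2^2$.

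The remaining nonconstant terms are $\sum_j\varphi(h_j)$, where $\varphi=\E[f|h_1]-1$. Let $\mu_k=\E\,\partial_kF=\E z_kF$. A first-order expansion of $F_K$ in $\mathbf G(h_1)/\sqrt K$, with dominated convergence, gives
\[
\sqrt K\varphi\to b:=y\sum_k\mu_kG_k\quad\text{in }\mathcal L^2(\gamma).
\]
Write $b=\sum_i\hat b_i\He_i$. Neither $\varphi$ nor $b$ has a component of degree less than three. Let $U=\{j:|m_j|>\nu^{1/4}\}$, so that $|U|\le K\sqrt\nu$, and put $Y=K^{-1/2}\sum_{j\in U}(T_{m_j}b)(h_j)$. Then
\begin{align}\label{eq:expansion}
\E fW=\frac1K\sum_{j,i}\hat b_i^2m_j^i+o(\nu),\qquad
\E Y^2=\frac1K\sum_{j,i}\hat b_i^2m_j^{2i}+o(\nu),\qquad\Vert W-Y\Vert_2^2=o(\nu).
\end{align}

For fixed $M$, we have $\psi(x)\ge(\frac12-o(1))\min(x^2,M^2\nu)$ uniformly in $x>-1$. Since $f$ is bounded, (\ref{eq:expansion}) gives
\[
\E f\psi(W)/\nu\ge\tfrac12\E f\min(Y^2/\nu,M^2)-o(1).
\]
The variable $Y$ depends only on the units in $U$. The centered conditional expectations of $f$ on disjoint sets of units are orthogonal. By symmetry, $\E[f|\mathbf h_U]$ thus has variance at most $B/\lfloor K/|U|\rfloor\to0$, and we may replace $f$ by $1$ on the right.

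Moreover, $Y^2/\nu$ is uniformly integrable. Indeed, truncating the Hermite series of $b$ changes $Y/\sqrt\nu$ by a uniformly small amount in $\mathcal L^2$, and the truncated version is bounded in $\mathcal L^4$ by hypercontractivity. Letting $M\to\infty$ gives $\E f\psi(W)\ge\frac12\E Y^2-o(\nu)$.

The function $x-x^2/2$ increases on $[0,1]$, and $G_L$ involves only degrees at least $L$. So (\ref{eq:local}) becomes
\[
J\le\frac1K\sum_j\sum_{k=3}^L\mu_k^2\big(|m_j|^k-\tfrac12m_j^{2k}\big)+o(\nu).
\]
The terms with $k<k_0$ total at most $\chi\nu$, because $\sum_{k<k_0}\mu_k^2\le\chi$ by Bessel's inequality. For the others we use $2x-x^2\le\min(1,2x)\le(2x)^\theta$. This gives (\ref{eq:claim}) with $e_k=\mu_k^2/2$, whose partial sums are at most $D_k$ by (\ref{eq:transport}). Proposition \ref{prop:lower} follows.

\section{Proofs of the theorems and computation of the examples}\label{app:examples}

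\subsection{Theorem \ref{thm:main}}

Let $\alpha$ be as in Proposition \ref{prop:upper}, and larger than a constant depending only on $\varepsilon$ and $\kappa$. That proposition and Lemma \ref{lem:repair} give a law admissible at load $\alpha/(1+\varepsilon)$. This proves the upper bounds.

Conversely, an admissible law at load $\alpha$ satisfies (\ref{eq:approx}) with $M=0$. If $\alpha$ exceeds a constant depending only on $\varepsilon$ and $\kappa$, Lemma \ref{lem:repair} and Proposition \ref{prop:lower} give $\alpha_-\ge\alpha(1-\varepsilon)/(1+\varepsilon)$. Renaming $\varepsilon$ completes the proof.

\subsection{Theorem \ref{thm:criterion}}

Let $Q$ be admissible at load $\alpha$, and let $\tilde X=\sum_kg_k\tilde z_k$ in the coupling (\ref{eq:transport}). Since $D_1=0$ and $X\ge\kappa$, Lemma \ref{lem:bands}(a) with $k_1=2$ gives
\[
\alpha_{\rm G}(\kappa)^{-1/2}=\Vert(\kappa-\tilde X)_+\Vert_2\le\Vert X-\tilde X\Vert_2\le\Vert g\Vert_*\sqrt{2\log2/\alpha}.
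\]
This is the upper bound.

For the lower bound, choose $l_0\ge0$ with $\Vert g\Vert_*^2/8\le2^{l_0}<\Vert g\Vert_*^2/4$, or arbitrarily large if $\Vert g\Vert_*=\infty$. Put $k_1=2^{2^{l_0}}$. By Cauchy--Schwarz, $\sum_{l<l_0}2^{l/2}b_l\le2^{l_0/2}$. Hence $d>1$, and $d\ge1$ persists after truncation at a large $L$. Leave the coordinates below $k_1$ Gaussian and apply Lemma \ref{lem:bands}(b). This gives $D_k\le C(1+\kappa^2)2^{-l_0}\log k$, and so $A\ge c\,2^{l_0}/(1+\kappa^2)$. Finally, $\alpha_{\rm G}(\kappa)\le2/(1+\kappa^2)$ for $\kappa\ge0$. The criterion for finiteness follows from Theorem \ref{thm:main}.

\subsection{Corollary \ref{cor:scale}}

By Theorem \ref{thm:main}, it suffices to estimate $A$. Let $Q$ be admissible at a load $\alpha\ge c\log\lambda$, and take $k_1=\lceil\lambda^{1+\varepsilon}\rceil$. The tail hypothesis gives $d\to0$. By Lemma \ref{lem:bands}(a), $\sum_{k\ge k_1}g_kz_k\to0$ in $\mathcal L^2(Q)$. Thus $\sum_{k<k_1}g_kz_k\ge\kappa-o(1)$ with probability $1-o(1)$, an event whose Gaussian probability tends to $H(\kappa)$. This forces $D_{k_1}\ge\log(1/H(\kappa))-o(1)$, and the upper bound follows from (\ref{eq:adm}).

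For the lower bound, condition the normalized sum of $g_kz_k$ over $k\ge\lambda^{1-\varepsilon}$ to exceed $\kappa$. Then $D_k=0$ for $k<\lambda^{1-\varepsilon}$, and $D_k\le\log(1/H(\kappa))$ for all $k$. For large $\lambda$, this law satisfies (\ref{eq:approx}) with $M=0$ at $\alpha=(1-\varepsilon)\log\lambda/[2\log(1/H(\kappa))]$. Lemma \ref{lem:repair} finishes the proof.

\subsection{Examples}

For $\He_k$, the hypotheses of the corollary hold with $\lambda=k$. The squared Hermite coefficients of $\cos(\omega x)$ are the Poisson weights $e^{-\omega^2}\omega^{2k}/k!$ at even $k$. By the inequalities of Markov and Chebyshev, the hypotheses hold with $\lambda=\omega^2$.

For the step, write $\tilde q(t)=\sum_kg_k^2t^k$ and take $\vartheta\ge1$. The bivariate Gaussian density gives
\[
1-\tilde q(t)=\frac1{2\pi H(\vartheta)[1-H(\vartheta)]}\int_t^1\frac{e^{-\vartheta^2/(1+r)}}{\sqrt{1-r^2}}\,dr\le C\vartheta\sqrt{1-t}.
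\]
If two correlated Gaussians both exceed $\vartheta$, their sum exceeds $2\vartheta$. Hence
\[
\tilde q(t)\le\frac{2H\big(\vartheta\sqrt{2/(1+t)}\big)}{H(\vartheta)}\le2e^{-\vartheta^2(1-t)/4}.
\]
Taking $t=1-1/k$ in these two bounds verifies the hypotheses with $\lambda=\vartheta^2$ and $a=1/2$. This proves (\ref{eq:examples}).

For the series (\ref{eq:lacunary}), put $k_l=2^{2^l}$. The same Poisson estimates show that $\cos(\omega_lx)$ has squared norm $\mathcal O(1/k_l)$ outside the degrees $[k_l,k_l^2)$. They also show that all other terms together contribute $\mathcal O(k_l^{-1/4})$ to the norm in this range. Therefore $b_l$ is asymptotic to a positive multiple of $2^{-l/2}l^{-\beta}$, and $\Vert g\Vert_*<\infty$ exactly when $\beta>1$.

\end{document}
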